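# Planar congruence in two passes from four random moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Cheung, Tsai and Wu gave three-pass, polylogarithmic-space streaming algorithms that find a rigid motion between two multisets of $n$ rational points in the plane. We give a short elementary proof of a stronger theorem. Two passes and $O(\log n+\log U+\log\frac1\delta)$ bits suffice, even with deletions, where $U$ bounds the numerators and denominators and $\delta$ is the error probability. For each multiset, the algorithm stores the centroid and four consecutive central moments of random order, modulo one random prime.

## 1. The problem and the result

Identify the plane with $\mathbb C$. Let $\Omega_V$ be the set of complex numbers whose real and imaginary parts are fractions $a/b$ with integers $|a|\le V$ and $1\le b\le V$. Then $|\Omega_V|\le 9V^4$.

In *congruence identification* with parameters $n$ and $U$, a stream describes two $n$-element multisets $A,B$ of points of $\Omega_U$. The algorithm must output $(\rho,t)$ with $|\rho|=1$ and $B=\rho A+t$, or report that no such pair exists. In the *turnstile* model, points of $\Omega_U$ may be both inserted and deleted, and $A,B$ are the final multisets.

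Write $L=\log(2nU/\delta)$, with logarithms to base 2.

**Theorem 1.** *For all $n,U\ge1$ and $\delta\in(0,1)$, congruence identification can be solved with probability at least $1-\delta$ by a two-pass turnstile algorithm that uses $O(L)$ bits, including its stored randomness.*

**Previous results.** The best previous bounds, and the only earlier proofs we know, are those of Chang, Cheung, Tsai and Wu [1]. Their main results are the first two rows below. Theorem 1 implies all four of their rows.

| Result | Input | Passes | Bits |
|---|---|---|---|
| [1, Theorem 1.1] | multisets, turnstile | 3 | $O(L\log\log n\,\log\frac1\delta)$ |
| [1, Theorem 1.2] | multisets, insertions only | 3 | $O(L\log n)$ |
| [1, Corollary C.2] | multisets, turnstile | 3 | $O(\log n\,(\log n+\log^2U\log\frac1\delta))$ |
| [1, Theorem 1.3] | no repeated points, turnstile | 3 | $O(L)$ |
| **Theorem 1** | **multisets, turnstile** | **2** | $O(L)$ |

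Both methods of [1] compute a power of $\rho$ in a finite field, extract its roots, lift them to rational rotations, and test these in a third pass.

- The product method keeps the number of roots small using the Bombieri–Vinogradov and Mertens theorems.
- The moment method restricts to a circle. It then proves, starting from a theorem of Ball on lattice polygons, that some moment of power-of-two order is nonzero.

Both also use estimates for primes in arithmetic progressions.

**What is new.** We show that four consecutive moments of *random* order already form a fingerprint for multiset equality. A rotation by $\rho$ multiplies the $k$-th moment by $\rho^k$. Hence every possible motion can be tested against these fingerprints after the stream has ended.

The proof therefore needs no root extraction, rational reconstruction, congruence condition on the prime, or verification pass. Beyond elementary algebra, it uses only Chebyshev's bound $\pi(y)\ge y/(2\log y)$ for integers $y\ge2$ [8].

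Sections 2 and 3 contain the whole proof. Like the theorems of [1], Theorem 1 concerns passes and space. Section 4 shows that polylogarithmic update and decoding time can be achieved as well.

**Credit for ideas.** From [1] we take the ideas of centring at the centroid modulo a random prime and of bounding the precision of the motion. We use none of its lemmas. Complex moments are due to Abu-Mostafa and Psaltis [2], and fingerprinting with a random prime is standard [3].

Lemma 2 is an elementary form of Skolem's $p$-adic method for zeros of linear recurrences [4]; see also [5, 6]. Its reduction of a polynomial to $(T-1)^N$ modulo a prime also appears in Frenkel's proof of Chebotarëv's theorem [7].

## 2. Four consecutive power sums

For a multiset $X\subset\mathbb C$ and $k\ge1$, put $P_k(X)=\sum_{z\in X}z^k$. We use two standard facts.

- **Vandermonde.** If $w_1,\dots,w_m$ are distinct and nonzero, and $a_1,\dots,a_m$ are not all zero, then $\sum_j a_jw_j^k$ cannot vanish at $m$ consecutive integers $k$.
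- **Roots of unity.** The only roots of unity in $\mathbb Q(i)$ are $\pm1,\pm i$. Indeed, they are algebraic integers, and hence Gaussian integers of modulus 1.

**Lemma 2.** *Let $X\ne Y$ be $n$-element multisets of Gaussian integers. Let $\ell>2n$ be a prime that does not divide $|z|^2$ for any nonzero $z\in X\cup Y$. Call $r$ bad if $P_k(X)=P_k(Y)$ for all $k\in\{r,\dots,r+3\}$. If $R\ge\ell^3$, then at most a fraction $4n/\ell$ of the integers $1,\dots,R$ are bad.*

*Proof.* Collect equal terms to write
$$u(k):=P_k(X)-P_k(Y)=\sum_{j=1}^N f_jz_j^k ,$$
where the $z_j$ are distinct and nonzero, the $f_j$ are nonzero integers, and $N\le2n$. We have $N\ge1$, because multisets of equal size cannot differ only in the multiplicity of $0$.

Let $E<\ell^2$ be the order of the unit group of the ring $\mathbb Z[i]/(\ell)$. Each $z_j$ is a unit there, since $z_j\bar z_j$ is. Hence
$$w_j:=z_j^E\equiv1\pmod\ell .$$
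Fix $r\ge1$. We claim that fewer than $N$ of the integers $r+Es$ with $0\le s<\ell$ are bad.

*Step 1: find a nonzero subsequence.* At most four indices $j$ satisfy $w_j=w_1$, since $z_j/z_1$ is then a root of unity. By Vandermonde, there is an $h\in\{r,\dots,r+3\}$ with
$$\sum_{j:\,w_j=w_1}f_jz_j^h\ne0 .$$
After equal bases are collected, this number is the coefficient of $w_1^s$ in
$$v(s):=u(h+Es)=\sum_j f_jz_j^h\,w_j^s\qquad(s\ge0).$$
By Vandermonde again, $v$ is not identically zero. Also, $v(s)=0$ whenever $r+Es$ is bad.

*Step 2: reduce it modulo $\ell$.* Let $T$ be the shift operator, $(Tv)(s)=v(s+1)$. Then
$$(T-w_1)\cdots(T-w_N)\,v=0 .$$
Divide $v$ by the largest power of $\ell$ that divides all its terms. This preserves the recurrence and the zeros, and now $v\not\equiv0\pmod\ell$.

Modulo $\ell$, the recurrence reads $\Delta^Nv\equiv0$, where $\Delta=T-1$. Expanding $T^s=(1+\Delta)^s$ gives
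$$v(s)\equiv\sum_{m=0}^{N-1}\binom sm(\Delta^mv)(0)\pmod\ell .$$
Since $N<\ell$, the real and imaginary parts of the right side are polynomials in $s$ over $\mathbb F_\ell$ of degree less than $N$. At least one of them is nonzero, and it has fewer than $N$ roots. This proves the claim.

Any block of $E\ell$ consecutive positive integers splits into $E$ such progressions, so at most a fraction $2n/\ell$ of the block is bad. Since $E\ell\le R$, we can cover $\{1,\dots,R\}$ by blocks of total length at most $2R$. ∎

**Lemma 3.** *Let $x\ge64$ be an integer, and let $z$ be a Gaussian integer with $0<|z|\le2^b$. A uniformly random prime in $(x,x^2]$ divides $|z|^2$ with probability at most $b/x$.*

*Proof.* The integer $|z|^2\le4^b$ has at most $b$ prime factors larger than 4. By Chebyshev's bound, the interval contains at least $x^2/(4\log x)-x\ge x$ primes. ∎

These two lemmas give the fingerprint. We make no attempt to optimize the exponents.

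**Corollary 4.** *Let $K\ge4n$ be an integer, and let $X\ne Y$ be $n$-element multisets of Gaussian integers of modulus at most $2^K$. Choose, uniformly and independently,*
$$\text{an integer } r\in[1,K^{18}]\quad\text{and a prime } p\in(K^{22},K^{44}]. \tag{1}$$
*With probability at least $1-2K^{-2}$, one of the four numbers $P_k(X)-P_k(Y)$, $r\le k\le r+3$, is invertible modulo $p$.*

*Proof.* The product of the nonzero elements of $X$ and $Y$ has modulus at most $2^{K^2}$. By Lemma 3, some prime $\ell\in(K^3,K^6]$ does not divide its squared modulus. By Lemma 2, $r$ is bad with probability at most $4n/\ell\le K^{-2}$.

If $r$ is not bad, one of the four differences is nonzero. Its modulus is at most $2n\cdot2^{K(K^{18}+3)}\le2^{K^{20}}$. By Lemma 3, $p$ divides its squared modulus with probability at most $K^{-2}$. Otherwise it is invertible modulo $p$. ∎

## 3. Proof of Theorem 1

### Candidate motions

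Put $H=16U^{20}$. A *candidate* is a pair $(\rho,t)\in\Omega_H^2$ with $|\rho|=1$. There are at most $81H^8$ candidates.

If $A$ and $B$ are congruent, then some candidate maps $A$ to $B$. To see this, suppose first that $A$ consists of $n$ copies of a point $a$. Then $B$ consists of $n$ copies of a point $b$, and $(1,b-a)$ works.

Otherwise a motion from $A$ to $B$ sends two distinct points $a,a'\in A$ to points $b,b'\in B$. Let $e\le U^8$ be the product of the eight denominators of these four points. Then $\rho=\alpha/\gamma$ and $t=\beta/\gamma$, where
$$\alpha=e(b-b'),\qquad \beta=e(ab'-a'b),\qquad \gamma=e(a-a')$$
are Gaussian integers of modulus at most $4U^{10}$. Multiplying numerators and denominators by $\bar\gamma$ shows that $\rho,t\in\Omega_H$.

### The algorithm

For $S\in\{A,B\}$, define the centroid and the central moments by
$$c_S=\frac1n\sum_{z\in S}z,\qquad M_k(S)=\sum_{z\in S}(z-c_S)^k .$$
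Let $K$ be the least power of two with $K\ge100nH^8/\delta$. Choose $r$ and $p$ as in (1).

All arithmetic takes place in the ring $\mathbb Z[i]/(p)$, which need not be a field. We divide only by $n$ and by denominators of size at most $H$, and these are smaller than $p$. So reduction modulo $p$ is well defined and respects sums and products.

> **Pass 1.** Compute $c_A$ and $c_B$ modulo $p$.
>
> **Pass 2.** Compute $M_k(A)$ and $M_k(B)$ modulo $p$ for $k=r,\dots,r+3$.
>
> **Output** the first candidate $(\rho,t)$ that satisfies, modulo $p$,
> $$c_B\equiv\rho c_A+t\qquad\text{and}\qquad M_k(B)\equiv\rho^kM_k(A)\quad(k=r,\dots,r+3). \tag{2}$$
> If there is none, output "not congruent".

### Space

The algorithm stores $r$, $p$ and ten ring elements. Each ring element is a sum with one term per point. An insertion adds that term and a deletion subtracts it, so the length of the stream is irrelevant.

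Powers are computed by repeated squaring, and candidates are enumerated one at a time. The prime is found by drawing random integers and testing them by trial division. All of this takes $O(\log K)=O(L)$ bits.

### Correctness

If $B=\rho A+t$, then $c_B=\rho c_A+t$ and $B-c_B=\rho(A-c_A)$. So a correct candidate always satisfies (2).

Now fix a candidate with $B\ne\rho A+t$. Let $D$ be $n$ times the product of the $4n+4$ denominators occurring in $A$, $B$, $\rho$ and $t$. This number is used only in the analysis. Put
$$g=D(\rho c_A+t-c_B),\qquad X=D\rho\,(A-c_A),\qquad Y=D\,(B-c_B).$$
The number $g$ and all elements of $X$ and $Y$ are Gaussian integers of modulus at most
$$5HD\le5nH^{4n+5}\le2^{14nH}\le2^K .$$
There are two cases.

- **$g\ne0$.** Then (2) forces $p\mid g$. By Lemma 3, this has probability at most $K^{-21}$.
- **$g=0$.** Then $X\ne Y$, since otherwise $B=\rho A-\rho c_A+c_B=\rho A+t$. Moreover,
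$$P_k(X)-P_k(Y)=D^k\bigl(\rho^kM_k(A)-M_k(B)\bigr).$$
So (2) forces all four of these differences to vanish modulo $p$. By Corollary 4, this has probability at most $2K^{-2}$.

There are at most $K$ candidates. Hence the probability that any incorrect candidate satisfies (2) is at most $2/K<\delta$. Outside that event the output is correct. This proves Theorem 1. ∎

## 4. Two supplements

Neither result in this section is needed for Theorem 1.

### Fast decoding

Enumerating the candidates takes time polynomial in $U$. We can avoid this by storing four more moments and using root finding and rational reconstruction, as [1] does.

**Proposition 5.** *Theorem 1 also holds with time $L^{O(1)}$ for initialization, for each update, and for producing the output.*

*Proof.* We use three standard routines. On our inputs, each runs in time $L^{O(1)}$ and space $O(L)$, and repetition reduces the error of the randomized ones below any fixed power of $1/K$.

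- The Miller–Rabin test decides primality [8].
- Randomized root finding lists the roots of a polynomial of bounded degree over $\mathbb F_p$ or $\mathbb F_{p^2}$ [9].
- For $p>2H^2$, rational reconstruction finds the unique fraction $a/b$ with $|a|\le H$ and $1\le b\le H$ that has a given residue modulo $p$, if one exists [10].

By Chebyshev's bound, $O(\log^2K)$ random draws, tested by Miller–Rabin, suffice to sample $p$ with failure probability at most $1/K$. Updates are already fast. In Pass 2, store the moments for $k=r,\dots,r+7$.

Suppose a candidate $(\rho,t)$ maps $A$ to $B$. We build a list of at most 50 residues that contains $\rho$ modulo $p$. If $B$ has only one distinct point, we may take $\rho=1$, so we always put $1$ on the list.

Otherwise, apply Corollary 4 to $D(B-c_B)$ and the multiset of $n$ zeros. Apply it also with $r+4$ in place of $r$; the two distributions have total variation distance $4K^{-18}$. Except with probability $4K^{-2}+4K^{-18}\le1/K$, there are stored indices $k<k'$ for which $M_k(B)$ and $M_{k'}(B)$ are invertible modulo $p$. The corresponding moments of $A$ are then invertible too, because $M_j(B)=\rho^jM_j(A)$ for all $j$. For any such pair of indices,
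$$\rho^{\,k'-k}\equiv\frac{M_{k'}(B)\,M_k(A)}{M_{k'}(A)\,M_k(B)}\pmod p,\qquad 1\le k'-k\le7 .$$

The ring $\mathbb Z[i]/(p)$ is either $\mathbb F_{p^2}$ or, via a root of $x^2+1$ in $\mathbb F_p$, the product $\mathbb F_p\times\mathbb F_p$. So this equation has at most 49 solutions. Find them, with failure probability at most $1/K$, and add them to the list.

For each listed residue $x$, apply rational reconstruction to the real and imaginary parts of $x$ and $c_B-xc_A$. Test (2) on those resulting pairs that are candidates. A correct candidate is among them. Since only candidates are tested, the bound $2/K$ on accepting an incorrect one still holds, on every input. The total error is at most $5/K<\delta$. ∎

### Congruence hashing with deletions

Given $m$ multisets of $n$ points of $\Omega_U$, *congruence hashing* asks for short labels that agree exactly when the multisets are congruent. Theorem 1.4 of [1] solves this in four insertion-only passes. Section 6 of [1] asks for a turnstile algorithm.

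**Corollary 6.** *Congruence hashing can be solved with probability at least $1-\delta$ in two turnstile passes and $O(m\log(2nmU/\delta))$ bits, with labels of $\lceil\log m\rceil$ bits.*

*Proof.* Sketch every multiset as in Section 3, using the same $r$ and $p$ and the error parameter $\delta/m^2$. By a union bound, with probability at least $1-\delta$, test (2) decides every pair correctly and gives a motion for every congruent pair. Label each multiset by the least index of a multiset congruent to it. ∎

Each sketch depends only on its own multiset and on $(r,p)$. The final labels, unlike those of [1], depend on the whole collection, which the definition of the problem allows.
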